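\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bp}{\bar{\mathfrak{p}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Pp}{\mathbf{P}^{\perp}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Rate}{\mathrm{Rate}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of vorticity convergence]{A short proof of vorticity convergence from the Boltzmann equation to 2D Euler flows with unbounded vorticity}
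\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and La on the limit from the hard-sphere Boltzmann equation
\[
\e\p_tF+v\cdot\nabla_xF=\frac1{\e\kappa}Q(F,F),\qquad \e,\kappa\to0,
\]
to Lagrangian solutions of the incompressible Euler equations on $\T^2$ with vorticity in $L^\pp$, $1\le\pp<\infty$. It includes the strong convergence of the kinetic vorticity and the rates in the localized Yudovich classes. The kinetic part is one $H^2_xL^2_v$ energy estimate around the global Maxwellian, with the bounded weight $1-\e\,U\cdot v\,\mathbf 1_{|v|\le\e^{-1/2}}$, where $U$ is a smooth approximate velocity. It uses neither a linearization around a local Maxwellian nor pointwise estimates in $v$. The fluid part treats all $\pp\ge1$ at once by an elementary bound on the Biot--Savart kernel. We also determine exactly which Lagrangian solutions are reached, and we correct the norm in the original statement when $\pp<2$.
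\end{abstract}

\maketitle

\noindent\textit{\textbf{Introduction. }}Hilbert's sixth problem asks, among other things, for a derivation of fluid equations from kinetic theory. We consider the Boltzmann equation with Strouhal and Mach numbers $\e$ and Knudsen number $\e\kappa$,
\begin{equation}\label{Boltz}
\e\p_tF^\e+v\cdot\nabla_xF^\e=\frac1{\e\kappa}Q(F^\e,F^\e)\quad\text{in }[0,T]\times\T^2\times\R^3,
\end{equation}
where $\T^2=\R^2/\mathbb Z^2$. The collision operator is that of hard spheres,
\[
Q(F,G)=\frac12\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\sigma|\,\{F'G'_*+G'F'_*-FG_*-GF_*\}\dd\sigma\dd v_* .
\]
Primes and stars denote evaluation at $v_*$, $v'=v-((v-v_*)\cdot\sigma)\sigma$ and $v'_*=v_*+((v-v_*)\cdot\sigma)\sigma$. The equilibria that we need are
\[
M_{1,a,1}(v)=(2\pi)^{-3/2}e^{-|v-a|^2/2},\qquad M:=M_{1,0,1}.
\]
The Reynolds number is $1/\kappa$. When $\kappa=\kappa(\e)\to0$, fluctuations of size $\e$ around $M$ are formally governed by the incompressible Euler equations.

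For regular Euler flows this limit was justified by expansion methods \cite{DEL,JK} and by relative entropy \cite{SR}. Both approaches need at least a Lipschitz velocity. In two dimensions, however, Euler solutions exist globally for unbounded vorticity \cite{DM,BBC}. Kim and La \cite{KL} reached such solutions from \eqref{Boltz}, with strong convergence of the vorticity. They expand around a local Maxwellian and combine an energy estimate with weighted $L^\infty$ estimates for the remainder and two of its derivatives. Bae and Kim \cite{BK} later treated the whole plane without any expansion, by a long quasilinear analysis which also covers temperature fluctuations and signed measures of one sign; see \cite{BCK} for axisymmetric flows. The purpose of this paper is to prove the theorems of \cite{KL} by a much shorter argument.

\subsubsection*{\textbf{A. Main Theorems}} The quantities that converge are the following.

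\begin{definition}
The velocity and the vorticity of a solution of \eqref{Boltz} are
\[
u_B^\e=\frac1\e\int_{\R^3}(F^\e-M)\,(v_1,v_2)\dd v,\qquad \omega_B^\e=\nabla^\perp\cdot u_B^\e,\qquad\nabla^\perp=(-\p_{x_2},\p_{x_1}).
\]
\end{definition}

Let $\bb$ be the periodic Biot--Savart kernel. The Euler equations read
\begin{equation}\label{Euler}
\p_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega=\bb*\omega,\qquad\omega|_{t=0}=\omega_0 .
\end{equation}

\begin{definition}[\cite{DL,CD}]
A map $X(s;t,x)$ is a regular Lagrangian flow of $u$ if, for each $t$ and almost every $x$, it is an absolutely continuous solution of $\p_sX=u(s,X)$, $X(t;t,x)=x$, and if the images of Lebesgue measure under the maps $X(s;t,\cdot)$ have uniformly bounded densities. A Lagrangian solution of \eqref{Euler} is a pair $(u,\omega)$ with $u=\bb*\omega$ and $\omega(t,x)=\omega_0(X(0;t,x))$ for such a flow.
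\end{definition}

\begin{theorem}[Informal statement of Theorem \ref{main1}]\label{inf1}
Let $T>0$, $1\le\pp<\infty$ and $(u_0,\omega_0)\in L^2\times L^\pp$. The smooth Euler solutions with regularized data converge, along a subsequence, to a Lagrangian solution. For every Lagrangian solution $(u,\omega)$ obtained in this way there are solutions $F^\e\ge0$ of \eqref{Boltz} on $[0,T]$ such that $(F^\e-M)/\e\to(u\cdot v)M$ and
\[
\omega_B^\e\to\omega\quad\text{in }C([0,T];L^\pp(\T^2)).
\]
\end{theorem}

\begin{theorem}[Informal statement of Theorem \ref{main2}]
If $\omega_0$ belongs to a localized Yudovich class, then the whole family converges to the unique solution, with explicit rates for the velocity and the vorticity.
\end{theorem}

Our hypotheses on the parameters and on the Boltzmann data contain those of \cite{KL}; see Remark \ref{rem:data}. The conclusion differs from the one printed in \cite[Section 4]{KL} in two respects. In both, the printed wording goes beyond what is proved there.

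\begin{remark}[Which Lagrangian solution]
The statement in \cite{KL} starts from ``a Lagrangian solution'', while the proof treats a subsequential limit of the regularized solutions. Theorem \ref{main1}(ii) shows that this restriction is necessary: the Boltzmann data in question lead to these limits and to no others. The restriction is void when the Lagrangian solution is unique. In the plane, nonuniqueness has recently been announced \cite{Choi,HQSZ}. We do not claim that a solution which is not a limit of smooth ones can be reached from some other class of data.
\end{remark}

\begin{remark}[The norm for $\pp<2$]
It is also asserted in \cite{KL} that $(F^\e-M_{1,\e u,1})/(\e\sqrt M)\to0$ in $L^\infty_tL^2_{x,v}$. We prove this for $\pp\ge2$. For every $\pp<2$ it is false, because the norm can be infinite (Remark \ref{rem:false}). With $M_{1,\e u,1}$ replaced by its linearization $M(1+\e u\cdot v)$, we prove it for all $\pp>1$. For $\pp=1$ we prove it with $L^q_x$, $q<2$, in place of $L^2_x$. The endpoint $\pp=1$, $q=2$ would imply that the limit conserves energy, which is established neither here nor in \cite{KL}.
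\end{remark}

\subsubsection*{\textbf{B. Difficulties and ideas}} Write $F^\e=M(1+\e g)$ and linearize at $g=\phi:=U\cdot v$, where $U$ is a smooth approximate velocity. In the notation of Section \ref{sec:form}, the collision term becomes
\[
\frac1{\e^2\kappa}\big(Lf-2\e\Gamma(\phi,f)\big).
\]
Testing against $f$ gives the useless growth $e^{Ct/\kappa}$. The usual remedy is to linearize around $M_{1,\e U,1}$. Then $L$, $\Gamma$ and the hydrodynamic projection all depend on $x$. Moreover, the transport term produces a factor $|v|^2$ which the dissipation does not control, and $L^\infty$ estimates are needed to handle it.

We keep the global Maxwellian and change only the test function. On the null space of $L$ one has $2\Gamma(\phi,f)=L(\phi f)$. Hence, up to small errors,
\[
Lf-2\e\Gamma(\phi,f)\approx L(wf),\qquad w=1-\e\,\phi\,\mathbf 1_{|v|\le\e^{-1/2}},
\]
and testing against $wf$ restores coercivity. The cutoff costs almost nothing, since the identity is used only on polynomials in $v$. It makes $w$ uniformly close to $1$, and it bounds the factor $|v|^2$ by $\e^{-1/2}|v|$, which the dissipation absorbs. A single energy estimate then closes.

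On the fluid side, the case $\pp=1$ is handled in \cite{KL} by transferring to the torus the weak-type theory of Bouchut and Crippa \cite{BC}. We replace that theory by the observation that the difference quotients of $\bb$, regularized at scale $\ell$, are dominated by a kernel of mass $\log(1+1/\ell)$. All the rates follow from one Osgood inequality, applied to the velocity and then to the flow.

Several ingredients are borrowed. From \cite{KL} we take the regularization of the data, the viscous corrector \eqref{corr}, and the use of an $H^2_xL^2_v$ norm in which a derivative costs $\kappa^{-1/2}$. The weight $w$ is a truncated linearization of $M/M_{1,\e U,1}$, the weight behind all local Maxwellian estimates. Treating large velocities separately goes back to Caflisch \cite{Caf}; see also \cite{GJJ}. The logarithmic functional for flows is due to Crippa and De Lellis \cite{CD}, and the splitting of the vorticity into a small part and a good part is from \cite{BC}. The compactness statement itself is known \cite{BBC,KL}. The Osgood argument is Yudovich's \cite{Y}.

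\subsubsection*{Notations} We write $a\lesssim b$ for $a\le Cb$. In Sections \ref{sec:approx} and \ref{sec:kin} the constants $c,C$ are absolute. Vectors of $\R^2$ are regarded as vectors of $\R^3$ with third component zero. On $\T^2$, $|x-y|$ is the geodesic distance, so $|x-y|\le1$. Finally $\bp=\max\{2,\pp\}$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Smooth approximations of the Euler flow}\label{sec:approx}

\subsection{Regularization}
Fix $T>0$, $\pp\in[1,\infty)$ and $\omega_0\in L^\pp(\T^2)$ of mean zero, with $u_0=\bb*\omega_0\in L^2$. A \emph{regularization} is a family of smooth functions $\omega_0^\beta$ of mean zero such that
\[
\omega_0^\beta\to\omega_0\ \text{ in }L^\pp,\qquad \bb*\omega_0^\beta\to u_0\ \text{ in }L^2\qquad(\beta\to0).
\]
The standard one, used in \cite{KL}, is $\omega_0^\beta=\varphi^\beta*\omega_0$, where $\varphi^\beta=\beta^{-2}\varphi(\cdot/\beta)$ and $\varphi\ge0$ is smooth, has integral one and is supported in $\{|x|\le1/4\}$.

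Smooth data give a global smooth solution $(u^\beta,\omega^\beta)$ of \eqref{Euler}; see \cite{MB}. Its flow $X^\beta$ preserves measure, and $\|u^\beta\|_{L^2}$ and all the norms $\|\omega^\beta\|_{L^q}$ are conserved. Let $p^\beta$ be its pressure. As in \cite{KL}, let $(\tilde u^\beta,\tilde p^\beta)$ be the smooth solution of the linear problem
\begin{equation}\label{corr}
\p_t\tilde u^\beta+u^\beta\cdot\nabla\tilde u^\beta+\tilde u^\beta\cdot\nabla u^\beta+\nabla\tilde p^\beta=\eta\Delta u^\beta,\qquad\nabla\cdot\tilde u^\beta=0,\qquad\tilde u^\beta|_{t=0}=0,
\end{equation}
where $\eta$ is the constant in \eqref{eta}. Both pressures are normalized to have mean zero, and both velocities have mean zero. With suprema over $[0,T]\times\T^2$, put
\[
\Lambda(\beta)=1+\|\nabla u^\beta\|_{L^\infty},\qquad
V(\beta)=\Lambda(\beta)+\sum_{|\alpha|\le2}\|\p_x^\alpha\nabla_{t,x}(u^\beta,\nabla u^\beta,p^\beta,\tilde u^\beta,\tilde p^\beta)\|_{L^\infty}.
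\]
We only need to know that these numbers are finite.

\subsection{The Biot--Savart kernel}
The kernel satisfies $|\bb(z)|\lesssim|z|^{-1}$ and $|\nabla\bb(z)|\lesssim|z|^{-2}$. By Young's inequality, convolution with $\bb$ is bounded
\begin{equation}\label{young}
L^1\to L^q\ \ (q<2),\qquad L^\pp\to L^2\ \ (\pp>1),\qquad L^3\to L^\infty .
\end{equation}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. We use two classical facts \cite{Stein,Haj}: for smooth $\omega$, $u=\bb*\omega$ and $2\le q<\infty$,
\begin{equation}\label{max}
\begin{gathered}
|u(x)-u(y)|\lesssim|x-y|\,\big(\mathcal M\nabla u(x)+\mathcal M\nabla u(y)\big),\\
\|\mathcal M\nabla u\|_{L^q}\lesssim\|\nabla u\|_{L^q}\lesssim q\|\omega\|_{L^q}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\omega$ and $a$ be smooth, $u=\bb*\omega$ and $\ell>0$. There is a function $G\ge0$ with
\[
\frac{|u(x)-u(y)|}{\ell+|x-y|}\le G(x)+G(y),\qquad
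\|G\|_{L^1}\lesssim\log(1+1/\ell)\,\|\omega-a\|_{L^1}+\|a\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $r=\min\{|x|,|y|\}$. Then $|\bb(x)-\bb(y)|\lesssim\min\{r^{-1},|x-y|r^{-2}\}$. Indeed, the second bound follows from the first if $|x-y|\ge r/2$, and from the mean value theorem otherwise. Therefore
\[
\frac{|\bb(x)-\bb(y)|}{\ell+|x-y|}\lesssim k(x)+k(y),\qquad k(z)=\frac1{|z|(\ell+|z|)},\qquad\|k\|_{L^1}\lesssim\log(1+1/\ell).
\]
Take $G=C\,k*|\omega-a|+C\mathcal M\nabla(\bb*a)$ and use \eqref{max} with $q=2$.
\end{proof}

\section{Expansion around the global Maxwellian}\label{sec:kin}

In this section $\beta$ is fixed and omitted from the notation. We assume
\begin{equation}\label{par}
\e\le\kappa^2,\qquad\kappa V^4\le1,
\end{equation}
and that $\kappa$ is smaller than an absolute constant. Note that $1\le\Lambda\le V\le\kappa^{-1/4}$.

\subsection{Formulation}\label{sec:form}
Put $\Gamma(f,g)=M^{-1}Q(Mf,Mg)$, $Lf=-2\Gamma(1,f)$ and $D=\p_t+\e^{-1}v\cdot\nabla_x$. For $F^\e=M(1+\e g)$, equation \eqref{Boltz} becomes
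\begin{equation}\label{geq}
Dg+\frac1{\e^2\kappa}Lg=\frac1{\e\kappa}\Gamma(g,g).
\end{equation}
Let $\nu(v)=\iint|(v-v_*)\cdot\sigma|M_*\dd\sigma\dd v_*$, which is comparable to $1+|v|$. Set
\[
\langle f,g\rangle=\int_{\R^3}fgM\dd v,\qquad|f|_M^2=\langle f,f\rangle,\qquad|f|_\nu=|\nu^{1/2}f|_M,\qquad|f|_*=|\nu^{-1/2}f|_M,
\]
and denote the corresponding spaces by $L^2_M$, $L^2_\nu$, $L^2_*$. Let $\PP$ be the orthogonal projection of $L^2_M$ onto $\NN=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$, and $\Pp=\mathbf I-\PP$. Both are bounded on all three spaces.

We use the following classical facts \cite{CIP,Glassey}. The range of $\Gamma$ is orthogonal to $\NN$. The operator $L$ is symmetric, commutes with orthogonal changes of $v$, and has kernel $\NN$. Moreover $L=\nu-K$ with $K$ bounded on $L^2_M$, and
\begin{equation}\label{gap}
\langle Lf,f\rangle\ge c\,|\Pp f|_\nu^2 .
\end{equation}

For functions of $(x,v)$ and $0<\lambda\le1$, define
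\[
\tn{f}_\lambda^2=\sum_{|\alpha|\le2}\int_{\T^2}|(\lambda\p_x)^\alpha f|_M^2\dd x .
\]
Define $\tn{f}_{\lambda,\nu}$ and $\tn{f}_{\lambda,*}$ in the same way from $|\cdot|_\nu$ and $|\cdot|_*$. By a \emph{solution} on a time interval we mean a distributional solution of \eqref{geq} in $C_tH^2_xL^2_M\cap L^2_tH^2_xL^2_\nu$.

\begin{lemma}\label{lem:Gamma}
We have
\begin{gather}
2\Gamma(a,b)=L(ab)\quad\text{for }a,b\in\NN,\label{ident}\\
|\Gamma(f,g)|_*\lesssim|f|_\nu|g|_M+|f|_M|g|_\nu,\qquad|Lf|_*\lesssim|f|_\nu,\label{bil}\\
\tn{\Gamma(f,g)}_{\lambda,*}\lesssim\lambda^{-1}\big(\tn{f}_{\lambda,\nu}\tn{g}_\lambda+\tn{f}_\lambda\tn{g}_{\lambda,\nu}\big).\label{alg}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{ident}, expand $(a'+a'_*)(b'+b'_*)=(a+a_*)(b+b_*)$ and integrate against $|(v-v_*)\cdot\sigma|M_*$.

The measure $\mathrm d\mathfrak m=|(v-v_*)\cdot\sigma|MM_*\dd\sigma\dd v_*\dd v$ is invariant under $(v,v_*)\mapsto(v',v'_*)$ and under the exchange of $v$ and $v_*$. By Cauchy--Schwarz and $|v-v_*|\lesssim\nu+\nu_*$,
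\[
|\langle\Gamma(f,g),h\rangle|\le2\Big(\int f^2g_*^2\dd\mathfrak m\Big)^{1/2}\Big(\int h^2\dd\mathfrak m\Big)^{1/2}\lesssim\big(|f|_\nu|g|_M+|f|_M|g|_\nu\big)|h|_\nu .
\]
This gives \eqref{bil}.

For \eqref{alg}, take Fourier series in $x$ and put $m_k=1+\lambda^2|k|^2$. Then $\tn{f}_\lambda^2$ is comparable to $\sum m_k^2|\hat f_k|_M^2$, and $\sum m_k^{-2}\lesssim\lambda^{-2}$. Hence $\sum|\hat f_k|_M\lesssim\lambda^{-1}\tn{f}_\lambda$, and likewise for $|\cdot|_\nu$. The $k$-th coefficient of $\Gamma(f,g)$ is $\sum_j\Gamma(\hat f_j,\hat g_{k-j})$. Now use \eqref{bil}, the inequality $m_k\le2m_j+2m_{k-j}$, and $\ell^1*\ell^2\subset\ell^2$.
\end{proof}

\subsection{The approximate solution}
Let $A=v\otimes v-\frac13|v|^2\mathrm{Id}$, whose entries are orthogonal to $\NN$. By \eqref{gap} and the Lax--Milgram lemma there is a unique $\hat A$ with entries in $L^2_\nu\cap\NN^\perp$ such that $L\hat A=A$. By uniqueness, $\hat A$ is symmetric, traceless and $O(3)$-equivariant; in particular it is even in $v$. So the tensor $\langle v_jv_k,\hat A_{lm}\rangle=\langle A_{jk},\hat A_{lm}\rangle$ is isotropic, and it is symmetric and traceless in each pair of indices. Thus, for a constant $\eta$ (the viscosity, cf.\ \cite{BGL}),
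\begin{equation}\label{eta}
\langle v_jv_k,\hat A_{lm}\rangle=\eta\big(\delta_{jl}\delta_{km}+\delta_{jm}\delta_{kl}-\tfrac23\delta_{jk}\delta_{lm}\big).
\end{equation}
Put $U=u+\kappa\tilde u$ and $\Pi=p+\kappa\tilde p$. Our approximate solution is
\[
g_a=\phi+\e\psi,\qquad\phi=U\cdot v,\qquad\psi=\tfrac12(\phi^2-|U|^2)+\Pi-\kappa\nabla u:\hat A .
\]
From now on
\[
\lambda=(\kappa/\Lambda)^{1/2},\qquad[a]=\sum_{|\alpha|\le2}\ \sup_{t,x}\,|(\lambda\p_x)^\alpha a|_\nu .
\]
Recall that $u,p,\tilde u,\tilde p$ have mean zero, so each is bounded by its gradient. Since $\lambda V\le1$ and $\kappa V\le1$, Leibniz's rule gives
\begin{equation}\label{sizes}
[\phi]+[\nabla_x\phi]\lesssim\Lambda,\qquad[\p_t\phi]\lesssim V,\qquad[\psi]+[\nabla_{t,x}\psi]\lesssim\Lambda V .
\end{equation}

\begin{lemma}\label{lem:res}
We have $Dg_a+\frac1{\e^2\kappa}Lg_a-\frac1{\e\kappa}\Gamma(g_a,g_a)=R_1+R_2$, where $\PP R_2=0$ and
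\[
\tn{R_1}_\lambda+\e\sqrt\kappa\,\tn{R_2}_{\lambda,*}\lesssim\kappa^{5/4}\Lambda^2 .
\]
\end{lemma}

\begin{proof}
We have $L\phi=0$ and $v\cdot\nabla_x\phi=\nabla U:A$. By \eqref{ident}, $L\psi=\Gamma(\phi,\phi)-\kappa\nabla u:A$. So the residual equals
\[
\p_t\phi+v\cdot\nabla_x\psi+\e\p_t\psi+\frac\kappa\e\nabla\tilde u:A-\frac1\kappa\Gamma(2\phi+\e\psi,\psi).
\]
The function $\psi$ is even in $v$, and by \eqref{eta}
\[
\langle v_jv_k,\psi\rangle=U_jU_k+\Pi\delta_{jk}-\eta\kappa(\p_ju_k+\p_ku_j).
\]
The Euler equations and \eqref{corr} therefore give
\[
\p_t\phi+\PP(v\cdot\nabla_x\psi)=v\cdot(\p_tU+U\cdot\nabla U+\nabla\Pi-\eta\kappa\Delta u)=\kappa^2\,v\cdot(\tilde u\cdot\nabla\tilde u).
\]
Accordingly we set
\[
R_1=\kappa^2\,v\cdot(\tilde u\cdot\nabla\tilde u)+\e\p_t\psi,\qquad
R_2=\frac\kappa\e\nabla\tilde u:A+\Pp(v\cdot\nabla_x\psi)-\frac1\kappa\Gamma(2\phi+\e\psi,\psi).
\]
By \eqref{sizes}, \eqref{bil} and $|v_jh|_*\lesssim|h|_\nu$,
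\[
\tn{R_1}_\lambda\lesssim\kappa^2V^2+\e\Lambda V,\qquad
\e\sqrt\kappa\,\tn{R_2}_{\lambda,*}\lesssim\kappa^{3/2}V+\e\kappa^{-1/2}\Lambda^2V .
\]
The claim follows from \eqref{par}.
\end{proof}

\subsection{Coercivity with a truncated weight}
Let $\chi=\mathbf 1_{|v|\le\e^{-1/2}}$ and
\[
w=1-\e\chi\phi,\qquad\mathcal Lf=Lf-2\e\Gamma(\phi,f).
\]
Since $|\e\chi\phi|\lesssim\e^{1/2}\Lambda\le\kappa^{3/4}$, we have $\frac12\le w\le\frac32$. The next lemma is the key step. It holds at each fixed $(t,x)$.

\begin{lemma}\label{lem:coer}
Let $f\in L^2_\nu$ and $r=\Pp(wf)$. Then
\begin{gather}
|\Pp f|_\nu\lesssim|r|_\nu+\e\Lambda|f|_M,\label{micro}\\
\langle\mathcal Lf,wf\rangle\ge c\,|r|_\nu^2-C\e^3\Lambda^4|f|_M^2 .\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
Every polynomial moment of $\PP f$ is controlled by $|f|_M$. Hence
\[
|\Pp f-r|_\nu=\e\,|\Pp(\chi\phi\,\PP f+\chi\phi\,\Pp f)|_\nu\lesssim\e\Lambda|f|_M+\e^{1/2}\Lambda|\Pp f|_\nu .
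\]
The last term is absorbed, and \eqref{micro} follows.

Next, $Lf=Lr+\e L(\chi\phi f)$, while \eqref{ident} gives $2\Gamma(\phi,f)=L(\phi\,\PP f)+2\Gamma(\phi,\Pp f)$. Subtracting, we find $\mathcal Lf=Lr+S$ with
\[
S=\e L(\chi\phi\,\Pp f)-2\e\Gamma(\phi,\Pp f)-\e L\big((1-\chi)\phi\,\PP f\big).
\]
By \eqref{bil}, the inequality $1-\chi\le\e^{1/2}|v|$, and then \eqref{micro},
\[
|S|_*\lesssim\e^{1/2}\Lambda|\Pp f|_\nu+\e^{3/2}\Lambda|f|_M\lesssim\e^{1/2}\Lambda|r|_\nu+\e^{3/2}\Lambda^2|f|_M .
\]
Since $\mathcal Lf\perp\NN$, we have $\langle\mathcal Lf,wf\rangle=\langle Lr,r\rangle+\langle S,r\rangle$. Now \eqref{coer} follows from \eqref{gap} and Young's inequality.
\end{proof}

\subsection{Local solvability}
The following lemma is standard. We prove it because the smallness threshold must not depend on $\e$ and $\kappa$.

\begin{lemma}\label{lem:local}
There are absolute constants $a_0,\tau_0>0$ such that, if $\e\tn{g_0}_1\le a_0$, then \eqref{geq} has a solution with datum $g_0$ on $[0,\tau_0\e^2\kappa]$. Any two solutions with this datum agree for a short time. If $1+\e g_0\ge0$, then $1+\e g\ge0$.
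\end{lemma}

\begin{proof}
Put $G=\e g$ and $\tau=t/(\e^2\kappa)$. We look for a fixed point of the map $G\mapsto\tilde G$ defined by
\[
(\p_\tau+\e\kappa\,v\cdot\nabla_x+2\nu)\tilde G=S:=\nu G+KG+\Gamma(G,G),\qquad\tilde G(0)=\e g_0 .
\]
This linear equation is solved along characteristics, and it gives $\frac{\mathrm d}{\mathrm d\tau}\tn{\tilde G}_1^2+2\tn{\tilde G}_{1,\nu}^2\le\frac12\tn{S}_{1,*}^2$. Consider the norm
\[
Z(G)^2=\sup_{\tau\le\tau_0}\Big(\tn{G(\tau)}_1^2+2\int_0^\tau\tn{G}_{1,\nu}^2\Big).
\]
By \eqref{alg} with $\lambda=1$,
\[
Z(\tilde G)\le a_0+\big(\tfrac12+C\sqrt{\tau_0}+CZ(G)\big)Z(G).
\]
Differences obey the same bound without the term $a_0$, with $Z(G_1)+Z(G_2)$ inside the bracket. For small $a_0$ and $\tau_0$ the map is thus a contraction of the ball $\{Z\le4a_0\}$. Any solution lies in this ball on a short interval, which gives uniqueness.

If $G$ lies in the ball and $1+G\ge0$, then dropping the gain term gives
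\[
(\p_\tau+\e\kappa\,v\cdot\nabla_x+2\nu)(1+\tilde G)=2\nu(1+G)+\Gamma(1+G,1+G)\ge\nu(1+G)(1-C|G|_M)\ge0,
\]
because $\sup_x|G|_M\lesssim a_0$. So the iteration started from $G=0$ preserves $1+G\ge0$.
\end{proof}

\subsection{Remainder estimate}

\begin{theorem}\label{thm:kin}
There is an absolute constant $C_0$ with the following property. Assume \eqref{par}, and let $g_0\in H^2_xL^2_M$ satisfy
\begin{equation}\label{data}
(\delta+\kappa^{1/4})\,e^{C_0(1+T)\Lambda}\le1,\qquad\text{where }\delta:=\kappa^{-1}\tn{g_0-u(0)\cdot v}_{\sqrt\kappa}.
\end{equation}
Then \eqref{geq} has a unique solution on $[0,T]$ with datum $g_0$. It satisfies $1+\e g\ge0$ if this holds initially, and
\begin{equation}\label{kinest}
\sup_{t\le T}\|g-u\cdot v\|_{H^1_xL^2_M}\lesssim\sqrt\kappa,\qquad\sup_{t\le T}\|g-u\cdot v\|_{H^2_xL^2_M}\lesssim1 .
\end{equation}
\end{theorem}

\begin{proof}
Condition \eqref{data} forces $\kappa\le e^{-4C_0}$, so $\kappa$ is as small as we need. Let $f=g-g_a$. We first show that, on any interval $[0,t_*]\subset[0,T]$ where the solution exists,
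\begin{equation}\label{boot}
\sup_{t\le t_*}\tn{f}_\lambda\le\kappa\quad\Longrightarrow\quad\sup_{t\le t_*}\tn{f}_\lambda\le\frac{\kappa}{2\Lambda}=\frac{\lambda^2}2 .
\end{equation}

\textit{Step 1. The differentiated equation.} For $|\alpha|\le2$ put $f_\alpha=(\lambda\p_x)^\alpha f$ and $r_\alpha=\Pp(wf_\alpha)$. The operators $L$, $\Gamma$ and $\PP$ do not depend on $x$. Hence
\begin{equation}\label{feq}
Df_\alpha+\frac1{\e^2\kappa}\mathcal Lf_\alpha=\frac1{\e\kappa}N_\alpha-(\lambda\p_x)^\alpha(R_1+R_2),
\end{equation}
where
\[
N_\alpha=2\big\{(\lambda\p_x)^\alpha\Gamma(\phi,f)-\Gamma(\phi,f_\alpha)\big\}+(\lambda\p_x)^\alpha\Gamma(2\e\psi+f,f)\ \perp\ \NN .
\]
In the braces at least one derivative falls on $\phi$. So \eqref{bil}, \eqref{alg}, \eqref{sizes} and the hypothesis in \eqref{boot} give
\begin{equation}\label{Nest}
\|N_\alpha\|_{L^2_xL^2_*}\lesssim\big(\lambda\Lambda+\e\Lambda V+\kappa/\lambda\big)\tn{f}_{\lambda,\nu}\lesssim\sqrt{\kappa\Lambda}\;\tn{f}_{\lambda,\nu}.
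\end{equation}

\textit{Step 2. Energy and dissipation.} Define
\[
\EE=\sum_{|\alpha|\le2}\int_{\T^2}\langle wf_\alpha,f_\alpha\rangle\dd x,\qquad
\DD=\frac1{\e^2\kappa}\sum_{|\alpha|\le2}\int_{\T^2}|r_\alpha|_\nu^2\dd x .
\]
Then $\EE$ is comparable to $\tn{f}_\lambda^2$. By \eqref{micro},
\begin{equation}\label{nuest}
\tn{\Pp f}_{\lambda,\nu}^2\lesssim\e^2\kappa\DD+\e^2\Lambda^2\EE,\qquad\tn{f}_{\lambda,\nu}^2\lesssim\EE+\e^2\kappa\DD .
\end{equation}
By \eqref{sizes}, $|Dw|=\chi\,|\e\p_tU\cdot v+\nabla U:v\otimes v|\lesssim\Lambda\chi\nu^2$. Split $f_\alpha=\PP f_\alpha+\Pp f_\alpha$ and use $\chi\nu\lesssim\e^{-1/2}$. This gives
\begin{equation}\label{west}
\sum_{|\alpha|\le2}\int_{\T^2}\langle|Dw|f_\alpha,f_\alpha\rangle\dd x\lesssim\Lambda\big(\EE+\e^{-1/2}\tn{\Pp f}_{\lambda,\nu}^2\big)\lesssim\Lambda\EE+\e^{3/2}\kappa\Lambda\DD .
\end{equation}

\textit{Step 3. The energy inequality.} Test \eqref{feq} against $wf_\alpha$, using
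\[
2wf_\alpha Df_\alpha=D(wf_\alpha^2)-(Dw)f_\alpha^2 .
\]
This is justified along characteristics, since $w$ and $Dw$ are bounded, $f_\alpha\in L^2_{t,x}L^2_\nu$ and $Df_\alpha\in L^2_{t,x}L^2_*$. The terms $N_\alpha$ and $(\lambda\p_x)^\alpha R_2$ are orthogonal to $\NN$, so they pair only with $r_\alpha$. By \eqref{coer}, \eqref{west}, \eqref{Nest}, \eqref{nuest} and Lemma \ref{lem:res},
\begin{align*}
\frac{\mathrm d\EE}{\mathrm dt}+c\DD\lesssim{}&\frac{\e\Lambda^4}\kappa\EE+\Lambda\EE+\e^{3/2}\kappa\Lambda\DD\\
&+\sqrt\Lambda\,(\EE+\e^2\kappa\DD)^{1/2}\DD^{1/2}+\kappa^{5/4}\Lambda^2\big(\EE^{1/2}+\DD^{1/2}\big).
\end{align*}
By \eqref{par}, $\e\Lambda^4/\kappa\le1$ and $\e^{3/2}\kappa\Lambda$ is small. Young's inequality therefore yields
\[
\frac{\mathrm d\EE}{\mathrm dt}\lesssim\Lambda\EE+\kappa^{5/2}\Lambda^4 .
\]
Since $\tilde u(0)=0$ and $\lambda\le\sqrt\kappa$, we have $\tn{f(0)}_\lambda\le\delta\kappa+\e[\psi]\,C\lesssim\delta\kappa+\kappa^{3/2}$. Gr\"onwall's inequality gives
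\[
\tn{f(t)}_\lambda\le C\Lambda^2e^{C\Lambda T}(\delta+\kappa^{1/4})\,\kappa .
\]
By \eqref{data}, the right side is at most $\kappa/(2\Lambda)$ when $C_0$ is large. This proves \eqref{boot}, and also that $\tn{f(0)}_\lambda\le\kappa/2$.

\textit{Step 4. Continuation.} As long as $\tn{f}_\lambda\le\kappa$, we have $\tn{f}_1\le\kappa\lambda^{-2}=\Lambda$. Then $\e\tn{g}_1\lesssim\e V^2\le\kappa^{3/2}$, so Lemma \ref{lem:local} extends the solution by a fixed time. By \eqref{boot} and continuity, the solution exists on $[0,T]$ and satisfies $\tn{f}_\lambda\le\lambda^2$ there. Uniqueness and positivity also follow from Lemma \ref{lem:local}.

The bound $\tn{f}_\lambda\le\lambda^2$ gives $\|f\|_{H^1_xL^2_M}\lesssim\lambda\le\sqrt\kappa$ and $\|f\|_{H^2_xL^2_M}\lesssim1$. Finally,
\[
g-u\cdot v-f=\kappa\tilde u\cdot v+\e\psi
\]
has $H^2_xL^2_M$ norm at most $C(\kappa V+\e V^2)\lesssim\kappa^{3/4}$. This proves \eqref{kinest}.
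\end{proof}

\section{Convergence of the approximate Euler solutions}

\subsection{Stability of the flows}
For two parameters $\beta,\beta'$ write
\[
d(s;t,x)=|X^\beta(s;t,x)-X^{\beta'}(s;t,x)|\le1,\qquad z=u^\beta-u^{\beta'}.
\]
Then $d(t;t,x)=0$ and, for almost every $s$,
\begin{equation}\label{dprime}
|\p_sd|\le|u^\beta(s,X^\beta)-u^\beta(s,X^{\beta'})|+|z(s,X^{\beta'})| .
\end{equation}

\begin{lemma}\label{lem:flow}
For all $s,t\in[0,T]$, all $\ell>0$ and all smooth $a$,
\[
\|d(s;t,\cdot)\|_{L^1}\lesssim T\,\|\omega_0^\beta-a\|_{L^1}+T\,\frac{\|a\|_{L^2}+\ell^{-1}\|z\|_{L^\infty_tL^1_x}}{\log(1+1/\ell)} .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:kernel} at time $s$ to $\omega^\beta(s)$ and $a\circ X^\beta(0;s,\cdot)$. Since the flows preserve measure, \eqref{dprime} gives
\[
\Big|\frac{\mathrm d}{\mathrm ds}\int_{\T^2}\log(1+d/\ell)\dd x\Big|\lesssim\log(1+1/\ell)\,\|\omega_0^\beta-a\|_{L^1}+\|a\|_{L^2}+\ell^{-1}\|z(s)\|_{L^1}.
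\]
Integrate from $t$ to $s$. By concavity, $d\log(1+1/\ell)\le\log(1+d/\ell)$ for $0\le d\le1$, and the lemma follows.
\end{proof}

\subsection{Convergence of $u^\beta$ and $\omega^\beta$}
If $X,X'$ preserve measure and $\zeta$ is Lipschitz, the triangle inequality gives, for $1\le q<\infty$,
\begin{equation}\label{comp}
\|a\circ X-a'\circ X'\|_{L^q}\le\|a-a'\|_{L^q}+2\|a'-\zeta\|_{L^q}+\|\nabla\zeta\|_{L^\infty}\big\||X-X'|\big\|_{L^q}.
\end{equation}

\begin{proposition}\label{prop:fluid}
Every sequence $\beta\to0$ has a subsequence along which $\omega^\beta\to\omega$ in $C([0,T];L^\pp)$, where $(u,\omega)\in L^\infty(0,T;L^2\times L^\pp)$ is a Lagrangian solution of \eqref{Euler}.
\end{proposition}

\begin{proof}
The momentum equation bounds the Fourier coefficients by $|\p_t\hat u_k^\beta|\le2\pi|k|\,\|u^\beta(0)\|_{L^2}^2$. If $\rho_N$ is the Fej\'er kernel, then
\[
\|u^\beta(t)-\rho_N*u^\beta(t)\|_{L^1}\le\|\bb-\rho_N*\bb\|_{L^1}\|\omega_0^\beta\|_{L^1}\to0\qquad(N\to\infty),
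\]
uniformly in $t$ and along the sequence. By the Arzel\`a--Ascoli theorem, a subsequence of $u^\beta$ is Cauchy in $C([0,T];L^1)$.

In Lemma \ref{lem:flow}, let $\beta,\beta'\to0$ along this subsequence, then $\ell\to0$, and then $a\to\omega_0$ in $L^1$. We find that $X^\beta(s;t,\cdot)$ converges in $L^1$, uniformly in $(s,t)$, to a map $X(s;t,\cdot)$. Since $d\le1$, it converges in every $L^q$ with $q<\infty$. Testing with continuous functions shows that $X(s;t,\cdot)$ preserves measure.

Put $\omega(t)=\omega_0\circ X(0;t,\cdot)$ and $u=\bb*\omega$. By \eqref{comp} and the density of Lipschitz functions, $\omega^\beta\to\omega$ in $C([0,T];L^\pp)$. So $u^\beta\to u$ in $C([0,T];L^1)$, and $u\in L^\infty_tL^2_x$ by Fatou's lemma. By \eqref{comp} again, $u^\beta(\tau,X^\beta(\tau;t,\cdot))\to u(\tau,X(\tau;t,\cdot))$ in $L^1$ for each $\tau$, with uniformly bounded norms. Passing to the limit in the integral equation for $X^\beta$, we get
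\[
X(s;t,x)=x+\int_t^su(\tau,X(\tau;t,x))\dd\tau\quad\text{in }\T^2,
\]
for all $s,t$ and almost every $x$. The right side is a representative of $X$ which is a regular Lagrangian flow of $u$.
\end{proof}

\subsection{Rates in the localized Yudovich classes}
Here we use the standard regularization. Let $\log_k$ and $\exp_k$ be the $k$-fold iterates of $\log$ and $\exp$, with $\log_0=\exp_0=\mathrm{id}$. Fix an integer $m\ge0$ and put $\Theta(q)=\prod_{k=1}^m\log_kq$, so that $\Theta=1$ if $m=0$. Assume that $\omega_0\neq0$ and that, for some $Y<\infty$,
\begin{equation}\label{Yud}
\|\omega_0\|_{L^q}\le Y\Theta(q)\quad\text{for all large }q .
\end{equation}
The weak solution whose vorticity satisfies such a bound is unique \cite{Y,CS}. For $0<\vartheta\le1$ and small $y>0$ define
\[
\Phi_\vartheta(y)=\frac1{\exp_m\big((\log_m(1/y))^\vartheta\big)} .
\]
Then $y\le\Phi_\vartheta(y)\to0$ as $y\to0$, and $\Phi_\vartheta\circ\Phi_\vartheta=\Phi_{\vartheta^2}$. For $m=0$ we have $\Phi_\vartheta(y)=y^\vartheta$.

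\begin{proposition}\label{prop:rate}
Assume \eqref{Yud}, and let $(u,\omega)$ be the unique solution. Put
\[
\Rate(\beta)=\Phi_\vartheta\big(\beta^2\|\omega_0\|_{L^2}^2\big),\qquad\vartheta=e^{-C_1YT},
\]
where $C_1$ is a suitable absolute constant. For small $\beta$, all $t\le T$, all $\pp\in[1,\infty)$ and all $\ell\in(0,1)$,
\begin{gather}
\|u^\beta(t)-u(t)\|_{L^2}^2\le\Rate(\beta),\label{urate}\\
\|\omega^\beta(t)-\omega(t)\|_{L^\pp}\le\|\omega_0^\beta-\omega_0\|_{L^\pp}+2\|\omega_0^\ell-\omega_0\|_{L^\pp}+C\|\omega_0\|_{L^1}\,\ell^{-3}\,\Rate(\beta)^{1/\bp}.\label{orate}
\end{gather}
\end{proposition}

\begin{proof}
\textit{Step 1. An Osgood inequality.} Let $y>0$ be Lipschitz on an interval of length at most $T$. Suppose that, wherever $y\le1$,
\begin{equation}\label{osg}
|y'|\le CYq\,\Theta(q)\,y^{1-1/q}\quad\text{for all }q\ge q_* .
\end{equation}
While $y$ is small we may take $q=\log(1/y)$, which gives $|(\log_{m+2}(1/y))'|\le eCY$. So if $y$ takes a sufficiently small value $y_0$ at an endpoint, then $y\le\Phi_\theta(y_0)$ throughout, with $\theta=e^{-eCYT}$. Below, $C$ is absolute and $q_*$ depends only on $\omega_0$, $Y$ and $m$.

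\textit{Step 2. The velocity.} Let $\beta'\le\beta$ and $y_0=\beta^2\|\omega_0\|_{L^2}^2$. Then $\|z(0)\|_{L^2}^2\le y_0$, because $\|\nabla u_0\|_{L^2}=\|\omega_0\|_{L^2}$. By \eqref{young}, $\|z\|_{L^\infty}\lesssim\|\omega_0\|_{L^3}$. The energy identity for $z$ and H\"older's inequality give
\[
\Big|\frac{\mathrm d}{\mathrm dt}\|z\|_{L^2}^2\Big|\le2\int_{\T^2}|\nabla u^\beta||z|^2\dd x\le2\|\nabla u^\beta\|_{L^q}\|z\|_{L^\infty}^{2/q}\|z\|_{L^2}^{2-2/q}.
\]
By \eqref{max} and \eqref{Yud}, the function $y=\max\{\|z\|_{L^2}^2,y_0\}$ satisfies \eqref{osg}. Hence $\|z\|_{L^2}^2\le y_1:=\Phi_\theta(y_0)$.

\textit{Step 3. The flow.} By \eqref{dprime}, \eqref{max} and $d\le1$,
\[
\Big|\frac{\mathrm d}{\mathrm ds}\|d\|_{L^2}^2\Big|\lesssim\|\mathcal M\nabla u^\beta\|_{L^q}\|d\|_{L^2}^{2-2/q}+\|d\|_{L^2}\|z\|_{L^2}.
\]
So $y=\max\{\|d\|_{L^2}^2,y_1\}$ also satisfies \eqref{osg}, and $y=y_1$ at $s=t$. Hence $\|d\|_{L^2}^2\le\Phi_{\theta^2}(y_0)$. We take $\vartheta=\theta^2$. Since $d\le1$, we obtain $\|d\|_{L^\pp}\le\Rate(\beta)^{1/\bp}$.

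\textit{Step 4. The limit.} Let $\beta'\to0$ along a subsequence given by Proposition \ref{prop:fluid}. The velocities converge in $C_tL^2_x$, so the limit is a weak solution. Its vorticity satisfies \eqref{Yud} at all times, so it is $(u,\omega)$. Step 2 now gives \eqref{urate}. Estimate \eqref{orate} follows from Step 3 and \eqref{comp} with $\zeta=\omega_0^\ell$, because $\|\nabla\omega_0^\ell\|_{L^\infty}\lesssim\ell^{-3}\|\omega_0\|_{L^1}$.
\end{proof}

\section{Proof of the main theorems}

Fix any function $\kappa(\e)\to0$ with $\e\le\kappa^2$, and fix a regularization.

\begin{definition}
An \emph{admissible family} consists of parameters $\beta=\beta(\e)\to0$ and data $F_0^\e=M(1+\e g_0^\e)$ which satisfy \eqref{par} and \eqref{data}, with $u=u^\beta$, for all small $\e$.
\end{definition}

\begin{lemma}\label{lem:adm}
For every sequence $\beta_n\to0$ there is an admissible family with $\beta(\e)\in\{\beta_n\}$, $\kappa\le\beta^2$ and $F_0^\e=M_{1,\e u^\beta(0),1}$.
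\end{lemma}

\begin{proof}
The map $a\mapsto M_{1,a,1}/M-1-a\cdot v$ is smooth with values in $L^2_M$, and it vanishes to second order at $a=0$. So, under \eqref{par}, these data have $\delta\lesssim\e V^2/\kappa\le\kappa^{1/2}$. For fixed $\beta=\beta_n$, the conditions \eqref{par}, \eqref{data} and $\kappa\le\beta^2$ therefore hold for all $\e\le\e_n$, where we may take $\e_n$ strictly decreasing to $0$. Put $\beta(\e)=\beta_n$ for $\e_{n+1}<\e\le\e_n$.
\end{proof}

\begin{lemma}\label{lem:close}
For an admissible family and small $\e$, equation \eqref{Boltz} has a unique solution $F^\e=M(1+\e g^\e)$ on $[0,T]$, which is nonnegative if $F_0^\e$ is. Uniformly in $t\le T$,
\[
\|g^\e-u^\beta\cdot v\|_{L^2_xL^2_M}+\|u_B^\e-u^\beta\|_{L^2}\lesssim\sqrt\kappa,\qquad\|\omega_B^\e-\omega^\beta\|_{L^\pp}\le C_\pp\,\kappa^{1/\bp}.
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:kin}, and note that $u_B^\e-u^\beta=\langle g^\e-u^\beta\cdot v,(v_1,v_2)\rangle$. By \eqref{kinest}, $\omega_B^\e-\omega^\beta$ is $O(\sqrt\kappa)$ in $L^2$ and $O(1)$ in $H^1$. Conclude with the Gagliardo--Nirenberg inequality $\|h\|_{L^{\bp}}\le C_\pp\|h\|_{L^2}^{2/\bp}\|h\|_{H^1}^{1-2/\bp}$.
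\end{proof}

\begin{theorem}\label{main1}
Let $T>0$, $1\le\pp<\infty$ and $(u_0,\omega_0)\in L^2(\T^2)\times L^\pp(\T^2)$, with $\omega_0$ of mean zero and $u_0=\bb*\omega_0$.

\smallskip
\noindent\textup{(i)} For every admissible family, \eqref{Boltz} has a unique solution $F^\e$ on $[0,T]$ for small $\e$. Every sequence $\e\to0$ has a subsequence along which, for some Lagrangian solution $(u,\omega)$ of \eqref{Euler},
\begin{gather}
\sup_{t\le T}\|\omega_B^\e(t)-\omega(t)\|_{L^\pp(\T^2)}\to0,\label{c1}\\
\sup_{t\le T}\Big\|\frac{F^\e(t)-M(1+\e u(t)\cdot v)}{\e\sqrt M}\Big\|_{L^q(\T^2;L^2(\R^3))}\to0.\label{c2}
\end{gather}
Here $q=2$ if $\pp>1$, and $q\in[1,2)$ is arbitrary if $\pp=1$. If $\pp\ge2$, then also
\begin{equation}\label{c3}
\sup_{t\le T}\Big\|\frac{F^\e(t)-M_{1,\e u(t),1}}{\e\sqrt M}\Big\|_{L^2(\T^2\times\R^3)}\to0 .
\end{equation}

\noindent\textup{(ii)} Let $(u,\omega)$ be a given Lagrangian solution. There is an admissible family for which these limits hold as $\e\to0$ if and only if $\omega^{\beta_n}\to\omega$ in $C([0,T];L^\pp)$ for some sequence $\beta_n\to0$. In that case one can take $F_0^\e=M_{1,\e u^\beta(0),1}$, and then $F^\e\ge0$.
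\end{theorem}

\begin{proof}
By Lemma \ref{lem:close}, \eqref{c1} holds along a sequence of $\e$ if and only if $\omega^{\beta(\e)}\to\omega$ in $C([0,T];L^\pp)$ along that sequence. In that case $u^{\beta(\e)}\to u$ in $C([0,T];L^q)$ by \eqref{young}, and Lemma \ref{lem:close} gives \eqref{c2}.

Suppose in addition that $\pp\ge2$. Then $u(t)$ is bounded in $H^1$. By Trudinger's inequality \cite{Tr}, there is $\mu>0$ with $\sup_t\int_{\T^2}e^{\mu|u(t)|^2}\dd x<\infty$. A Gaussian integration gives
\[
|M_{1,a,1}/M-1-a\cdot v|_M^2=e^{|a|^2}-1-|a|^2 .
\]
Comparing power series, we get for $\e^2\le\mu$
\[
\Big\|\frac{M_{1,\e u,1}-M(1+\e u\cdot v)}{\e\sqrt M}\Big\|_{L^2(\T^2\times\R^3)}^2\le\frac{\e^2}{\mu^2}\int_{\T^2}e^{\mu|u|^2}\dd x .
\]
So \eqref{c2} implies \eqref{c3}. Part (i) now follows from Proposition \ref{prop:fluid}, and part (ii) from Lemma \ref{lem:adm}.
\end{proof}

\begin{theorem}\label{main2}
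Assume \eqref{Yud}, use the standard regularization, and let $(u,\omega)$ be the unique weak solution. For every admissible family and every $\pp\in[1,\infty)$, the limits \eqref{c1}--\eqref{c3} hold as $\e\to0$. Moreover, for small $\e$, uniformly in $t\le T$ and $\ell\in(0,1)$,
\begin{gather*}
\|u_B^\e-u\|_{L^2}^2\lesssim\Rate(\beta)+\kappa,\\
\|\omega_B^\e-\omega\|_{L^\pp}\lesssim\|\omega_0^\beta-\omega_0\|_{L^\pp}+\|\omega_0^\ell-\omega_0\|_{L^\pp}+\ell^{-3}\,\Rate(\beta)^{1/\bp}+\kappa^{1/\bp}.
\end{gather*}
If also $\omega_0\in B^s_{2,\infty}(\T^2)$ for some $s\in(0,1)$, then
\[
\|\omega_B^\e-\omega\|_{L^\pp}\lesssim\Rate(\beta)^\gamma+\kappa^{1/\bp},\qquad\gamma=\frac{s}{4\bp(\bp-1)} .
\]
The constants depend on $\pp$, $s$ and the norms of $\omega_0$. The terms in $\kappa$ can be dropped when $\kappa\le\beta^2$, as in Lemma \ref{lem:adm}.
\end{theorem}

\begin{proof}
The first two estimates follow from Lemma \ref{lem:close} and Proposition \ref{prop:rate}. Letting $\e\to0$ and then $\ell\to0$ gives \eqref{c1} for every $\pp$. As in the previous proof, \eqref{c2} and \eqref{c3} follow.

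In the Besov case, $\|\omega_0^\ell-\omega_0\|_{L^2}\lesssim\ell^s$. Interpolation with $L^{2\bp}$ gives $\|\omega_0^\ell-\omega_0\|_{L^\pp}\lesssim\ell^{s/(\bp-1)}$. Take $\ell=\Rate(\beta)^{1/(4\bp)}$ and use $\beta^2\lesssim\Rate(\beta)$. The same inequality absorbs the terms in $\kappa$ when $\kappa\le\beta^2$.
\end{proof}

\begin{remark}[The rates of \cite{KL}]
Up to the values of the constants, $\Rate(\beta)$ is the velocity rate of \cite{KL}. It does not matter whether it bounds the norm or its square, since $\Phi_\vartheta^{1/2}\le\Phi_{\vartheta/2}$ near $0$. The choice $\ell=|\log\Rate(\beta)|^{-1/4}$ gives their vorticity rate. In the Besov case our bound is a power of $\beta$ for $m=0$, as in \cite{KL}. For $m\ge1$ it improves their negative power of $|\log\Rate(\beta)|$ to a power of $\Rate(\beta)$.
\end{remark}

\begin{remark}[The data of \cite{KL} are admissible]\label{rem:data}
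The parameters in \cite[Sections 2.1 and 2.5]{KL} satisfy $\e/\kappa^2\to0$, $\kappa^{1/4}V\to0$ and $(\delta_0+\kappa^{1/4})e^{c(\Lambda-1)^2}\to0$, for some $c>0$ depending on $T$. (Their function $V$ dominates a multiple of our $V-1$.) With $\mu_0=M_{1,\e u^\beta(0),1}$, their data have the form
\[
F_0^\e=\mu_0+\e^2(\text{correctors})+\e f_R\sqrt{\mu_0}.
\]
The correctors and two of their $x$-derivatives are bounded by $CV^2e^{-\varrho|v|^2}\sqrt{M}$ for some $\varrho>0$. The remainder satisfies $\|\p_x^\alpha f_R\|_{L^2_{x,v}}\le\delta_0\kappa^{1-|\alpha|/2}$ for $|\alpha|\le2$, together with Gaussian-weighted $L^\infty$ bounds of size at most $\e^{-3}$.

The first two terms contribute $O(\e V^2/\kappa)=O(\kappa^{1/2})$ to $\delta$. The last contributes $f_R\sqrt{\mu_0/M}$, measured in $L^2(\mathrm dv)$. On $|v|\le\e^{-1/2}$ the factor $\sqrt{\mu_0/M}$ and two of its $x$-derivatives are bounded. On the complement the Gaussian bounds make the contribution smaller than any power of $\e$. Hence $\delta\lesssim\delta_0+\kappa^{1/2}$. Since the exponent in \eqref{data} is linear in $\Lambda$, condition \eqref{data} holds for small $\e$, whatever the value of $c$.
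\end{remark}

\begin{remark}[Failure of \eqref{c3} for $\pp<2$]\label{rem:false}
Let $1\le\pp<2$ and $0<a<2/\pp-1$. Take $u_0=\nabla^\perp(\zeta(x)|x|^{1-a})$, where $\zeta$ is a smooth cutoff equal to $1$ near the origin. Then $u_0\in L^2$ and $\omega_0\in L^\pp$, while $|u_0|=(1-a)|x|^{-a}$ near the origin. For every $\e>0$,
\[
\Big\|\frac{M_{1,\e u_0,1}}{\sqrt M}\Big\|_{L^2(\T^2\times\R^3)}^2=\int_{\T^2}e^{\e^2|u_0|^2}\dd x=\infty .
\]
Admissible data satisfy $F_0^\e/\sqrt M\in L^2$. So the norm in \eqref{c3} is infinite at $t=0$.
\end{remark}

\end{document}
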